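\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}[1]{[\![#1]\!]}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diag}{diag}

\title{Quasi-optimal randomized low-rank Runge-Kutta methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
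This work constructs randomized low-rank integrators of arbitrary order $\tau$ for matrix differential equations. Their error is bounded by a constant times the sum of $h^\tau$ and the best rank-$r$ approximation error of the exact solution. We only assume that the right-hand side is Lipschitz continuous and that the solution is smooth; no tangent space condition and no rank bound on the right-hand side is needed. With $N$ time steps, the methods evaluate the right-hand side $\mathcal O(N)$ times, always at matrices of rank at most $r$, and store $\mathcal O(\log N/\log\log N)$ generalized Nystr\"om sketches. A recent step-truncation method with comparable guarantees admits ranks that exceed the optimal ones by a factor of order $N$. We also determine the order of the original randomized low-rank Runge-Kutta methods of Lam, Ceruti, and Kressner for every explicit Butcher tableau. In particular, their method Rand RK4, which showed order four in experiments, has order exactly two in the worst case.
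\end{abstract}

\section{Introduction}

We are concerned with low-rank approximations to the solution of a matrix differential equation
\begin{equation}\label{ode}
 \dot A(t)=F(A(t)),\qquad A(0)=A_0\in\R^{m\times n},\qquad 0\le t\le T,
\end{equation}
when $m$ and $n$ are too large to store $A(t)$. Let $\cM_r$ be the set of matrices of rank at most $r$, and let $d_r(Z)$ be the distance of $Z$ to $\cM_r$ in the Frobenius norm. No approximation with values in $\cM_r$ can have a uniform error below
\[
 \rho(r):=\max_{0\le t\le T}d_r(A(t)).
\]
The natural goal for an integrator of order $\tau$ with step size $h$ is therefore an error of size $\rho(r)+h^\tau$.

Dynamical low-rank approximation~\cite{KL} replaces $F(Y)$ by its projection $P_r(Y)F(Y)$ onto the tangent space at the current approximation $Y$. Its error analysis rests on the condition
\begin{equation}\label{tangent}
 \|F(Y)-P_r(Y)F(Y)\|_F\le\epsilon\qquad\text{for matrices $Y$ of rank $r$ near $A(t)$}.
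\end{equation}
Under conditions of this type, error bounds that do not depend on small singular values are known for projector splitting~\cite{KLW}, for projected Runge-Kutta (RK) methods~\cite{KV}, and for several recent families of high order~\cite{HKS,NR,ZhangBUG,ZH}. These bounds contain $\epsilon$, which can be much larger than $\rho(r)$.

Lam, Ceruti, and Kressner~\cite{LCK} proposed to apply the generalized Nystr\"om method, instead of tangent space projections, to all stages of an explicit RK method. Their main result~\cite[Theorem~5]{LCK} bounds moments of the error by $C(\delta+\epsilon+h^\gamma)$. Here $\delta=d_r(A_0)$, and $\epsilon$ bounds the speed at which the flow of $F$ leaves $\cM_r$. This result leaves two gaps. First, the assumption on the flow still implies~\eqref{tangent}; see Section~\ref{sec:approx}. Second, the exponent $\gamma$ is determined by stage orders and does not exceed $3$ for the usual tableaux. For the classical RK~4 method it equals $2$. Order $4$ is observed in~\cite{LCK}, but it is proved only for stages of rank $15r$ and under a stronger assumption. Establishing the full order is posed there as an open problem.

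Guarantees that avoid~\eqref{tangent} have so far come with larger ranks or for special equations. Iterative thresholding~\cite{BDS,BJSV} gives rank bounds in terms of best approximation ranks for linear Schr\"odinger-type problems. For general equations, the closest result is due to Dolbeault, Sachsenmaier, and Zoccolan~\cite{DSZ}. Assuming that $F$ increases ranks in a controlled way, they obtain arbitrary order with ranks that are optimal up to a factor $\mathcal O(1/h)$.

In this work, we close both gaps. Our main result, Theorem~\ref{thm:main}, provides for every $\tau$ a randomized method with values $Y(t)\in\cM_r$ and
\begin{equation}\label{goal}
 \sup_{0\le t\le T}\big(\mathbb E\|Y(t)-A(t)\|_F^q\big)^{1/q}\le C\big(\rho(r)+h^\tau\big),
\end{equation}
where $C$ does not depend on $m$, $n$, $r$, or any singular values. The method needs $\mathcal O(N)$ evaluations of $F$ on $\cM_r$, where $N=T/h$. It stores $\mathcal O((m+n)r)$ numbers on each of $\mathcal O(\log N/\log\log N)$ levels. For algebraically decaying singular values, the optimal rate is attained without the logarithmic factor (Corollary~\ref{cor:algebraic}).

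The idea is to accumulate the solution in a fixed linear sketch and never restart from a truncated matrix, so that truncation errors do not compound. A sketch must not be fed with data computed from itself. We therefore use several independent sketches, each driven by the next one. The ingredients have precedents: linear updates of sketches~\cite{TYUC}, constant sketches for parameter-dependent matrices~\cite{KressnerLam}, independent copies of a sketch as a protection against feedback~\cite{BJWY}, pipelined correction sweeps~\cite{CMO}, multilevel Picard iteration~\cite{EHJK}, and low-rank fixed-point iteration for collocation methods~\cite{BDS}. We are not aware of an earlier bound of the form~\eqref{goal} at comparable cost.

Our second result answers the question from~\cite{LCK} for the unmodified method. We associate with every explicit tableau an integer $g$ and show that the method has order $g$ (Theorem~\ref{thm:upper}) but not order $g+1$ (Theorem~\ref{thm:lower}). The first statement adapts an argument of Zhang and Hu~\cite{ZH}, who found the corresponding sufficient conditions for projector splitting. The new part is that these conditions are necessary for the randomized method. For RK~4 we have $g=2$, and Theorem~\ref{thm:rk4} excludes every real exponent larger than $2$.

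Section~\ref{sec:prelim} collects assumptions and properties of the generalized Nystr\"om method. Section~\ref{sec:multi} introduces the multilevel methods and proves~\eqref{goal}. Section~\ref{sec:order} determines the order of the methods from~\cite{LCK}. The proof of one technical lemma is given in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\tr{Z}_r$ for a best approximation of $Z$ from $\cM_r$, and $\Phi_F^t$ for the flow of~\eqref{ode}. For a random matrix $Z$, we set $\|Z\|_{L_q}=(\mathbb E\|Z\|_F^q)^{1/q}$.

\subsection{Assumptions}\label{sec:assumptions}

The main result uses only the following two assumptions.

\medskip\noindent{\bf Assumption 1}. There is $L>0$ with $\|F(X)-F(Y)\|_F\le L\|X-Y\|_F$ for all $X,Y$.

\medskip\noindent{\bf Assumption 2}. The solution is $\tau+1$ times continuously differentiable, and $\|A^{(k)}(t)\|_F\le B$ for $1\le k\le\tau+1$ and $0\le t\le T$.

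\medskip\noindent The analysis in~\cite{LCK} also requires the next assumption. We use it only for the methods from that paper.

\medskip\noindent{\bf Assumption 3}. The derivative bounds of Assumption~2 hold for all trajectories of $F$, and
\begin{equation}\label{flow}
 d_r(\Phi_F^t(Y))\le\epsilon|t|\qquad\text{for all }Y\in\cM_r,\quad 0\le t\le h_0 .
\end{equation}
For a tableau with nodes $c_j$ outside $[0,1]$, we include the times $t=c_jh$, $h\le h_0$, in~\eqref{flow}.

\subsection{Randomized low-rank approximation}

Let $\Omega\in\R^{n\times(r+p)}$ and $\Psi\in\R^{m\times(r+p+\ell)}$ be independent standard Gaussian matrices. The generalized Nystr\"om approximation~\cite{Nak,TYUC} of $Z\in\R^{m\times n}$ is
\[
 \cN(Z)=\tr{\Pi Z}_r,\qquad \Pi=Z\Omega(\Psi^TZ\Omega)^\dagger\Psi^T .
\]
It can be computed from $\Psi$ and the linear sketch $\cS(Z)=(Z\Omega,\Psi^TZ)$. If $Q$ is an orthonormal basis of $\range(Z\Omega)$, then almost surely $\Pi=Q(\Psi^TQ)^\dagger\Psi^T$, which is a projector onto this range. In particular,
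\begin{equation}\label{exact}
 \cN(Z)=\tr{Z}_r\quad\text{almost surely if }\rank Z\le r+p .
\end{equation}
The following variant of~\cite[Theorem~2]{LCK} has a constant that can be bounded independently of $r$. The proof follows the arguments of~\cite{HMT,TYUC}.

\begin{lemma}\label{lem:ny}
Let $2\le q\le\min\{p,\ell\}$ and
\[
 C_\cN=1+2\sqrt{\Big(1+\frac{(q-1)r}{p+1-q}\Big)\Big(1+\frac{(q-1)(r+p)}{\ell+1-q}\Big)} .
\]
If $X$ is a fixed matrix and $Z$ is a random matrix independent of $(\Omega,\Psi)$, then
\[
 \|\cN(Z)-X\|_{L_q}\le C_\cN d_r(X)+(1+C_\cN)\|Z-X\|_{L_q}.
\]
For an integer $q\ge2$, we have $C_\cN\le5$ with the choice
\begin{equation}\label{oversampling}
 p=(q-1)(r+1),\qquad \ell=(q-1)(r+p+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $G\in\R^{k\times k'}$ and $G'$ be independent standard Gaussian matrices with $\nu:=k'-k+1>q$. We first show that every fixed matrix $S$ satisfies
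\begin{equation}\label{gauss}
 \|SG'G^\dagger\|_{L_q}^2\le\frac{(q-1)k}{\nu-q}\|S\|_F^2 .
\end{equation}
Given $G$, the entries of $SG'G^\dagger$ are centered Gaussians with total variance $\|S\|_F^2\|G^\dagger\|_F^2$, and the square of a standard Gaussian has $L_{q/2}$ norm at most $q-1$. Moreover, $\|G^\dagger\|_F^2$ is the sum of the $k$ diagonal entries of $(GG^T)^{-1}$. Each is distributed as $1/\chi^2_\nu$ and has $L_{q/2}$ norm
\[
 \frac12\Big(\frac{\Gamma((\nu-q)/2)}{\Gamma(\nu/2)}\Big)^{2/q}\le\frac1{\nu-q},
\]
because $\Gamma(x+a)\ge x^a\Gamma(x)$ for $a\ge1$ by Jensen's inequality. Two applications of the triangle inequality in $L_{q/2}$ give~\eqref{gauss}.

Now let $Z$ be fixed and put $Z_\perp=(I-QQ^T)Z$. Let $V_1$ contain the $r$ leading right singular vectors of $Z$, let $V_2$ contain the others, and let $\Sigma_2$ contain the trailing singular values. By~\cite[Theorem~9.1]{HMT},
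\[
 \|Z_\perp\|_F^2\le\|\Sigma_2\|_F^2+\|\Sigma_2(V_2^T\Omega)(V_1^T\Omega)^\dagger\|_F^2 .
\]
Orthogonality gives
\[
 \|Z-\Pi Z\|_F^2=\|Z_\perp\|_F^2+\|(\Psi^TQ)^\dagger\Psi^TZ_\perp\|_F^2 .
\]
We apply~\eqref{gauss} to the first relation with $k=r$ and $\nu=p+1$. We apply its transpose to the second relation, conditionally on $\Omega$, with $k\le r+p$ and $\nu\ge\ell+1$. This is possible because $Q^TZ_\perp=0$ makes $\Psi^TQ$ and $\Psi^TZ_\perp$ conditionally independent. We obtain $\|Z-\Pi Z\|_{L_q}\le\frac12(C_\cN-1)d_r(Z)$. Since
\[
 \|\cN(Z)-Z\|_F\le d_r(\Pi Z)+\|Z-\Pi Z\|_F\le d_r(Z)+2\|Z-\Pi Z\|_F,
\]
it follows that $\|\cN(Z)-Z\|_{L_q}\le C_\cN d_r(Z)$. For random $Z$, condition on $Z$ and use $d_r(Z)\le d_r(X)+\|Z-X\|_F$. Finally, under~\eqref{oversampling} both factors under the square root equal $2$.
\end{proof}

\subsection{Low-rank approximability}\label{sec:approx}

Consider an explicit $s$-stage RK method with coefficients $a_{jl}$, nodes $c_j=\sum_{l<j}a_{jl}$, and weights $b_l$ that sum to one. We treat the update as stage $s+1$ by setting $a_{s+1,l}=b_l$ and $c_{s+1}=1$. The method from~\cite{LCK}, which we call the \emph{single-level method}, starts from $Y_0=\cN(A_0)$ and computes
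\begin{equation}\label{single}
 Z_j=Y_i+h\sum_{l<j}a_{jl}F(\cN_l(Z_l)),\quad j=1,\ldots,s+1,\qquad Y_{i+1}=\cN_{s+1}(Z_{s+1}).
\end{equation}
The random matrices are independent across stages and steps.

If $Y$ has rank exactly $r$, then $\cM_r$ is a smooth manifold near $Y$, and hence
\[
 d_r(\Phi_F^t(Y))=t\,\|F(Y)-P_r(Y)F(Y)\|_F+o(t),\qquad t\downarrow0 .
\]
Thus~\eqref{flow} implies~\eqref{tangent}. (The comparison in~\cite[Example~1]{LCK} concerns a single value of $t$.) Condition~\eqref{flow} also gives $d_r(A(t+h))\le e^{Lh}d_r(A(t))+h\epsilon$ for $h\le h_0$, so that
\begin{equation}\label{rhoeps}
 \rho(r)\le e^{LT}(\delta+T\epsilon),\qquad\delta=d_r(A_0).
\end{equation}
There is no converse inequality, and the single-level method does not satisfy~\eqref{goal}. The mechanism is familiar from tangent space methods: a new direction is never picked up.

\begin{example}\label{ex:fail}
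Let $m=n=r+1$, $p\ge1$, $F\equiv\diag(0,\ldots,0,1)$, and $A_0=\diag(2h,\ldots,2h,0)$. Then $\rho(r)\le2h$. If $Y_i=A_0$, then $Z_{s+1}=\diag(2h,\ldots,2h,h)$ for every tableau, and~\eqref{exact} gives $Y_{i+1}=A_0$. The error at time $T=Nh$ therefore equals $T$ almost surely.
\end{example}

\section{Multilevel randomized low-rank Runge-Kutta methods}\label{sec:multi}

Choose nodes $0\le c_1<\cdots<c_s\le1$, and let $b_j(\theta)$ be the integral over $[0,\theta]$ of the $j$th Lagrange polynomial. These are the continuous weights of the collocation RK method with the given nodes. We require that
\begin{equation}\label{nodes}
 s\ge\tau-1\quad\text{and}\quad\text{the quadrature rule $(b_j(1),c_j)$ is exact for degree less than $\tau$.}
\end{equation}
Any $\tau$ distinct nodes satisfy~\eqref{nodes}. For $\tau=4$, the three nodes $0,\frac12,1$ suffice. We put $\beta=\max_{0\le\theta\le1}\sum_j|b_j(\theta)|$.

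The method has levels $k=0,\ldots,M$. Level $k$ has a rank $r_k\ge1$ and its own pair $(\Omega_k,\Psi_k)$, with oversampling~\eqref{oversampling} for the rank $r_k$. The pairs are independent and are \emph{drawn once for the whole time interval}. They define sketches $\cS_k$ and approximations $\cN_k$. Each level $k<M$ divides $[0,T]$ into steps of length $h_k\le T$, the last of which may be shorter.

We set $W_M(t)=A_0$ for all $t$. For $k=M-1,\ldots,0$, we set $W_k(0)=A_0$ and define on each step $[t,t+\Delta]$ of level $k$
\begin{equation}\label{multi}
 W_k(t+\theta\Delta)=W_k(t)+\Delta\sum_{j=1}^sb_j(\theta)\,F\big(\cN_{k+1}(W_{k+1}(t+c_j\Delta))\big),\qquad0\le\theta\le1 .
\end{equation}
The \emph{multilevel method} returns $Y(t)=\cN_0(W_0(t))$. It is explicit, because the stages of level $k$ are supplied by level $k+1$. The matrices $W_k(t)$ may have full rank, but they are never formed.

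\subsection{Implementation aspects and cost}\label{sec:cost}

By linearity, \eqref{multi} can be carried out on the sketches $\cS_k(W_k)$. Algorithm~\ref{alg} advances all levels together. Since the nodes are ordered, every level receives its requests in nondecreasing order of time. It therefore only has to keep the data of its current step $[t_k,t_k']$.

\begin{algorithm}[ht]
\caption{Multilevel randomized low-rank Runge-Kutta method}\label{alg}
\begin{algorithmic}
\Require $F$, $A_0$, nodes $c_j$, ranks $r_0,\ldots,r_M$, step sizes $h_0,\ldots,h_{M-1}$.
\Ensure $Y(u)=\textsc{Eval}(0,u)$ for any nondecreasing sequence of times $u\in[0,T]$.
\State For each $k$, draw $(\Omega_k,\Psi_k)$ and set $\hat W_k=\cS_k(A_0)$, $\hat F_{k1}=\cdots=\hat F_{ks}=0$, $t_k=t_k'=0$.
\Function{Eval}{$k,u$}
\While{$k<M$ and $u>t_k'$}
\State $\hat W_k\gets\hat W_k+(t_k'-t_k)\sum_jb_j(1)\hat F_{kj}$
\State $t_k\gets t_k'$, then $t_k'\gets\min\{t_k+h_k,T\}$
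\For{$j=1,\ldots,s$}
\State $\hat F_{kj}\gets\cS_k\big(F(\textsc{Eval}(k+1,\,t_k+c_j(t_k'-t_k)))\big)$
\EndFor
\EndWhile
\State $\theta\gets(u-t_k)/(t_k'-t_k)$, or $\theta\gets0$ if $t_k'=t_k$
\State \Return the rank-$r_k$ approximation built from the sketch $\hat W_k+(t_k'-t_k)\sum_jb_j(\theta)\hat F_{kj}$
\EndFunction
\end{algorithmic}
\end{algorithm}

For fixed $s$ and $q$, the storage is $\mathcal O((m+n)\sum_kr_k)$, apart from the workspace for a single evaluation of $F$. Each value of $F$ is sketched once and then discarded. Its argument is obtained in factored form with $\mathcal O((m+n)r_{k+1}^2)$ operations. For the step sizes $h_k=2^kT/N$, the number of evaluations is at most
\begin{equation}\label{count}
 s\sum_{k<M}\lceil2^{-k}N\rceil\le s(2N+M).
\end{equation}
With the nodes $0,\frac12,1$, the last evaluation of a step can be reused in the next one. The resulting fourth-order method needs at most $4N+3M$ evaluations, compared with $4N$ for RK~4.

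\subsection{Error analysis}

The following lemma shows that an error committed on level $k$ reaches the output with a weight that decays like $1/k!$. Coarse levels can therefore be inaccurate.

\begin{lemma}\label{lem:levels}
Suppose that Assumptions 1 and 2 and condition~\eqref{nodes} hold, and let $q\ge2$ be an integer. With $h_M:=T$ and $\Lambda=6\beta L\big(T+2\sum_{k<M}h_k\big)$, the method~\eqref{multi} satisfies
\[
 \sup_{0\le t\le T}\|Y(t)-A(t)\|_{L_q}\le\sum_{k=0}^M\frac{\Lambda^k}{k!}\big(5\rho(r_k)+C_1h_k^\tau\big),
\]
where $C_1$ depends only on $B$, $T$, $\beta$, and $\tau$.
\end{lemma}

\begin{proof}
For $t\ge0$, define the nondecreasing functions
\[
 e_k(t)=\sup_{0\le u\le\min\{t,T\}}\|\cN_k(W_k(u))-A(u)\|_{L_q}.
\]
By~\eqref{multi}, the whole curve $W_k$ is a function of the random matrices of the levels $k+1,\ldots,M$. It is thus independent of $(\Omega_k,\Psi_k)$, and Lemma~\ref{lem:ny} gives
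\begin{equation}\label{recon}
 \|\cN_k(W_k(u))-A(u)\|_{L_q}\le5\rho(r_k)+6\|W_k(u)-A(u)\|_{L_q}.
\end{equation}
In particular, $e_M\le5\rho(r_M)+6BT$.

For $k<M$, let $\tilde W_k$ be defined by~\eqref{multi} with the values of $F$ replaced by $\dot A(t+c_j\Delta)$. Then $\tilde W_k-A$ is a quadrature error. On a complete step, the rule is exact for degree less than $\tau$, so Taylor expansion of $\dot A$ bounds the error by $(1+\beta)B\Delta^{\tau+1}$. On a partial step, the rule is exact for degree less than $\tau-1$, because $s\ge\tau-1$. The error is then at most $(1+\beta)B\Delta^\tau$. At most one partial step occurs, and hence
\[
 \|\tilde W_k(u)-A(u)\|_F\le(1+\beta)B(1+T)h_k^\tau .
\]
Let $[t_i,t_i+\Delta_i]$ denote the steps of level $k$. For $u\le\min\{t,T\}$, Assumption~1 and the monotonicity of $e_{k+1}$ yield
\[
 \|W_k(u)-\tilde W_k(u)\|_{L_q}\le\beta L\sum_{i:\,t_i\le t}\Delta_i\,e_{k+1}(t_i+h_k)\le\beta L\int_0^{t+2h_k}e_{k+1}(v)\,\mathrm dv .
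\]
The last inequality holds because the intervals $[t_i+h_k,t_i+h_k+\Delta_i]$ do not overlap and lie in $[0,t+2h_k]$.

Set $C_1=6B\max\{(1+\beta)(1+T),T^{1-\tau}\}$, $\alpha_k=5\rho(r_k)+C_1h_k^\tau$, and $\lambda=6\beta L$. Together with~\eqref{recon}, we have shown that
\[
 e_M(t)\le\alpha_M,\qquad e_k(t)\le\alpha_k+\lambda\int_0^{t+2h_k}e_{k+1}(v)\,\mathrm dv\quad(k<M).
\]
To remove the shift in the upper limit, put $u_k=2\sum_{k\le i<M}h_i$. Let $f_k(t)=e_k(t-u_k)$ for $t\ge u_k$, and let $f_k(t)=0$ otherwise. Since $u_k-2h_k=u_{k+1}$, we get $f_k(t)\le\alpha_k+\lambda\int_0^tf_{k+1}(v)\,\mathrm dv$ for all $t\ge0$. Iterating gives $f_0(t)\le\sum_{k=0}^M\alpha_k(\lambda t)^k/k!$. The claim follows from $e_0(T)=f_0(T+u_0)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Suppose that Assumptions 1 and 2 and condition~\eqref{nodes} hold, and let $q\ge2$ be an integer. Given $r,N\ge1$, let $h=T/N$ and let $M\ge0$ be the smallest integer with $2^M\ge N$ or $M!\ge N^{2\tau}$. Then the multilevel method with $r_k=r$ and $h_k=2^kh$ satisfies
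\[
 \sup_{0\le t\le T}\|Y(t)-A(t)\|_{L_q}\le5e^{30\beta LT}\rho(r)+C_2h^\tau ,
\]
where $C_2$ depends only on $L$, $B$, $T$, $\beta$, and $\tau$. For each $t$ and $\eta\ge1$, the error $\|Y(t)-A(t)\|_F$ exceeds $\eta$ times this bound with probability at most $\eta^{-q}$.

The method evaluates $F$ at most $s(2N+M)$ times, and only on $\cM_r$. For fixed $s$ and $q$, it stores $\mathcal O((M+1)(m+n)r)$ numbers, where $M\le\lceil\log_2N\rceil$ and $M=\mathcal O(\log N/\log\log N)$.
\end{theorem}

\begin{proof}
The minimality of $M$ gives $2^M<2N$. Hence $h_k\le T$ for $k<M$, $\sum_{k<M}h_k\le2T$, and $\Lambda\le30\beta LT$. Lemma~\ref{lem:levels} bounds the error by
\[
 5e^\Lambda\rho(r)+C_1e^{2^\tau\Lambda}h^\tau+C_1T^\tau\frac{\Lambda^M}{M!}.
\]
If $2^M\ge N$, then $\Lambda^M/M!\le e^{2^\tau\Lambda}2^{-\tau M}\le e^{2^\tau\Lambda}N^{-\tau}$. If $M!\ge N^{2\tau}$, then $\Lambda^M/M!\le e^{\Lambda^2/2}/\sqrt{M!}\le e^{\Lambda^2/2}N^{-\tau}$. In both cases the last term is bounded by a constant times $h^\tau$. The tail bound is Markov's inequality. The statements on the cost follow from Section~\ref{sec:cost} and Stirling's formula.
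\end{proof}

By~\eqref{rhoeps}, Theorem~\ref{thm:main} yields the bound $C(\delta+\epsilon+h^\tau)$ whenever the assumptions of~\cite{LCK} hold. It also applies to Example~\ref{ex:fail}, where it gives an error $\mathcal O(h)$.

Decreasing the rank along with the time resolution removes the logarithmic factor for algebraic decay.

\begin{corollary}\label{cor:algebraic}
In the setting of Theorem~\ref{thm:main}, suppose that $\rho(k)\le C_\rho k^{-\alpha}$ for some $\alpha>0$ and all $k\ge1$. Choose instead $M=\min\{\lceil\log_2N\rceil,\lfloor\log_2r\rfloor\}$ and $r_k=\lfloor2^{-k}r\rfloor$. Then the method stores $\mathcal O((m+n)r)$ numbers, the bound~\eqref{count} holds, and
\[
 \sup_{0\le t\le T}\|Y(t)-A(t)\|_{L_q}\le C(r^{-\alpha}+h^\tau),
\]
where $C$ depends only on $C_\rho$, $\alpha$, $L$, $B$, $T$, $\beta$, and $\tau$.
\end{corollary}

\begin{proof}
We have $\sum_kr_k\le2r$, $r_k\ge2^{-k-1}r$, and again $\Lambda\le30\beta LT$. The terms with $\rho(r_k)$ in Lemma~\ref{lem:levels} sum to at most $5C_\rho2^\alpha e^{2^\alpha\Lambda}r^{-\alpha}$. The other terms are treated as before if $2^M\ge N$. Otherwise $2^{M+1}>r$, and we use $\Lambda^M/M!\le e^{2^\alpha\Lambda}2^{-\alpha M}\le2^\alpha e^{2^\alpha\Lambda}r^{-\alpha}$.
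\end{proof}

\begin{remark}
The proofs apply unchanged to a time-dependent right-hand side that is uniformly Lipschitz continuous. The factor $e^{2^\tau\Lambda}$ in $C_2$ comes from doubling the step size. With $h_k=h$ on all levels $k<M$, it is replaced by $e^\Lambda$, at the price of $sMN$ evaluations.
\end{remark}

\subsection{Comparison to rank-controlled step truncation}

The scheme of~\cite{DSZ} also attains an error $\mathcal O(h^\tau)$ without condition~\eqref{tangent}. Suppose that rank $r$ suffices to approximate the exact solution to this accuracy. Then~\cite[Theorem~1.1]{DSZ} bounds the ranks of the iterates by $\mathcal O(rN)$, plus contributions from source terms, and the resulting work grows like $N^3$. Counterexamples in that paper show that the ranks of the scheme do depend on the step size.

In Theorem~\ref{thm:main}, the output and all arguments of $F$ have rank at most $r$. The storage overhead is $\log N/\log\log N$ instead of $N$, and the work is linear in $N$. We also need no bound on the rank of $F(Y)$, although the cost of sketching $F(Y)$ depends on its structure. On the other hand, the scheme of~\cite{DSZ} is deterministic, chooses its ranks adaptively, and covers all Schatten norms. Our method takes $r$ as an input and controls moments of the Frobenius norm.

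\section{The order of single-level methods}\label{sec:order}

We return to the method~\eqref{single} for an explicit tableau of classical order $\tau$. For $j=1,\ldots,s+1$, let $\kappa_j\in\{1,2,\ldots,\infty\}$ be the quadrature order of row $j$. This is the supremum of all $\kappa$ such that
\[
 \sum_{l<j}a_{jl}c_l^{k-1}=\frac{c_j^k}{k}\qquad\text{for }k=1,\ldots,\kappa .
\]
With the convention $\min\emptyset=\infty$, we define
\begin{equation}\label{g}
 g_j=\min\Big\{\kappa_j,\ 1+\min_{l:\,a_{jl}\ne0}g_l\Big\},\qquad g=g_{s+1}.
\end{equation}
The number $g$ is finite because $\kappa_{s+1}\le2s$. If $g_j=\infty$, then induction on $j$ shows that $c_j=0$ and that $\cN_j(Z_j)=Z_j=Y_i$ almost surely.

\subsection{Error analysis}

For a tableau with $0<c_j\le1$ for $2\le j\le s$, the inequality $g\ge k$ is equivalent to the sufficient conditions for order $k$ in~\cite[Theorem~5.1]{ZH}. The stage induction used there carries over to the randomized method.

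\begin{theorem}\label{thm:upper}
We have $g\le\tau$. Under Assumptions 1 to 3 and for $2\le q\le\min\{p,\ell\}$, the method~\eqref{single} satisfies
\[
 \|Y_N-A(Nh)\|_{L_q}\le C(\delta+\epsilon+h^g),\qquad h\le h_0,\quad Nh\le T,
\]
where $C$ depends only on $L$, $B$, $T$, $h_0$, $C_\cN$, and the tableau.
\end{theorem}

\begin{proof}
Condition on $Y_i$ and write $y(t)=\Phi_F^t(Y_i)$. Then
\begin{equation}\label{stage}
 Z_j-y(c_jh)=R_j+h\sum_{l<j}a_{jl}\big(F(\cN_l(Z_l))-F(y(c_lh))\big),
\end{equation}
where $R_j=h\sum_{l<j}a_{jl}\dot y(c_lh)-\int_0^{c_jh}\dot y(t)\,\mathrm dt$. Let $\bar g_j=\min\{g_j,g\}$. For a smooth solution, Taylor expansion gives $R_j=\mathcal O(h^{\bar g_j+1})$. Moreover, $a_{jl}\ne0$ implies $\bar g_l+1\ge\bar g_j$. If all maps $\cN_l$ are replaced by the identity, induction in~\eqref{stage} shows that the classical RK method has local error $\mathcal O(h^{g+1})$ for every smooth $F$. Hence $g\le\tau$, and Assumption~3 covers the derivatives needed to bound $R_j$.

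For the method~\eqref{single}, put $\varepsilon_j=\|\cN_j(Z_j)-y(c_jh)\|_{L_q}$. The stage $Z_j$ is independent of the $j$th sketch. Lemma~\ref{lem:ny}, \eqref{flow}, and~\eqref{stage} therefore give
\[
 \varepsilon_j\le C_\cN|c_j|h\epsilon+(1+C_\cN)\Big(\|R_j\|_F+hL\sum_{l<j}|a_{jl}|\varepsilon_l\Big).
\]
By induction, $\varepsilon_j\le C(h\epsilon+h^{\bar g_j+1})$. Taking $j=s+1$ and removing the conditioning, we obtain
\begin{equation}\label{local}
 \|Y_{i+1}-\Phi_F^h(Y_i)\|_{L_q}\le C(h\epsilon+h^{g+1}).
\end{equation}
The flow $\Phi_F^h$ has Lipschitz constant $e^{Lh}$, and $\|Y_0-A_0\|_{L_q}\le C_\cN\delta$. Summing the propagated local errors completes the proof.
\end{proof}

Every value of $g$ can be reached or exceeded. To get $g\ge k$, use $k-1$ groups of stages, each with the same $k$ distinct nodes. The first group consists of Euler steps. Each further group, and finally the update, integrates the polynomial that interpolates the slopes of the preceding group.

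Merson's five-stage method, also used in~\cite{ZH}, has the rows
\[
 \big(\tfrac13\big),\quad\big(\tfrac16,\tfrac16\big),\quad\big(\tfrac18,0,\tfrac38\big),\quad\big(\tfrac12,0,-\tfrac32,2\big),\qquad b=\big(\tfrac16,0,0,\tfrac23,\tfrac16\big).
\]
Here $(g_2,\ldots,g_6)=(1,2,3,3,4)$. It thus attains order $4$ with stages of rank $r$, where~\cite[Theorem~10]{LCK} needs rank $15r$. In contrast, $g\le2$ whenever $b_2c_2\ne0$, as for RK~4.

\subsection{Sharpness of the order}

The exponent $g$ ignores all cancellations between errors of different stages, on which classical order conditions rely. We now show that the independent sketches destroy these cancellations. This happens for a fixed problem whose solution has exact rank $r$.

\begin{theorem}\label{thm:lower}
Consider any explicit tableau with $\sum_lb_l=1$. Let $T>0$, $p,\ell\ge2$, and $r>gp$. There are a smooth, compactly supported $F$ on $\R^{2r\times2r}$ and an initial value $A_0$ of rank $r$ such that Assumptions 1 to 3 hold with $\delta=\epsilon=0$, and the method~\eqref{single} with $h=T/N$ satisfies
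\[
 \lim_{N\to\infty}\Pr\big\{\|Y_N-A(T)\|_F\le Ch^{g+1}\big\}=0\qquad\text{for every }C>0 .
\]
Consequently, the bound $C(\delta+\epsilon+h^\tau)$ holds for all ranks and all admissible problems if and only if $g=\tau$.
\end{theorem}

The proof uses a first-order expansion of the Nystr\"om approximation. We partition $2r\times2r$ matrices into $r\times r$ blocks and put $X_*=\diag(I,0)$. We split $\Omega$ into its first $r$ rows $\Omega'$ and its last $r$ rows $\Omega''$, and define
\[
 P=I-\Omega'^{\dagger}\Omega',\qquad\Xi=\Omega''\Omega'^{\dagger}.
\]
Given $\Omega'$, the matrices $\Xi$ and $\Omega''P$ are jointly Gaussian and uncorrelated, since $P\Omega'^\dagger=0$. Hence $\Xi$ has a density on $\R^{r\times r}$ conditionally on $(\Omega',\Omega''P,\Psi)$.

\begin{lemma}\label{lem:expansion}
Let $h\to0$ along a sequence, and let $\eta_h>0$ tend to zero. Let $(X_h,D_h)_h$ be a family of random matrices, independent of $(\Omega,\Psi)$, such that $X_h\in\cM_r$, $X_h\to X_*$, and $D_h\to D$ in probability. Then
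\[
 \eta_h^{-1}\big(\cN(X_h+\eta_hD_h)-X_h\big)\to E\qquad\text{in probability},
\]
where $E$ is a function of $(D,\Omega,\Psi)$ with
\[
 E_{22}=0,\qquad E_{21}=D_{21}+H\Xi,\qquad\rank H\ge\rank D_{22}-p\quad\text{almost surely}.
\]
The matrices $H$ and $E_{12}$ are functions of $(D,\Omega',\Omega''P,\Psi)$.
\end{lemma}

The lemma is proved in the appendix. It says that a normal defect of rank larger than $p$ is turned into tangential noise of the same order of magnitude.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the Lyapunov operator
\[
 \cL(Y)=KY+YK^T,\qquad K=\begin{pmatrix}0&0\\I&I\end{pmatrix},
\]
and the solution $A(t)=e^{(t-T)\cL}X_*$. Let $F(Y)=\chi(\|Y\|_F^2)\cL(Y)$, where the smooth cutoff $\chi$ makes $F$ compactly supported and equal to $\cL$ near this solution. Each trajectory of $F$ is a reparametrization of a curve $e^{tK}Ye^{tK^T}$. The flow therefore preserves the rank, and the assumptions hold with $\delta=\epsilon=0$. The $(2,2)$ block of $e^{t\cL}X_*$ is $(e^t-1)^2I$. We thus have
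\begin{equation}\label{blocks}
 (\cL^kX_*)_{22}=(2^k-2)I\quad(k\ge1),\qquad\cL(E)_{22}=E_{12}+E_{21}+2E_{22}.
\end{equation}

Fix an integer $\nu$. We realize the methods for all $N\ge\nu$ on one probability space, in such a way that the last $\nu$ steps use the same random matrices for every $N$. By Theorem~\ref{thm:upper}, the iterates $Y_{N-\nu},\ldots,Y_N$ tend to $X_*$ in probability. All limits below are in probability.

\emph{Limits of the stage errors.} Consider one of the last $\nu$ steps, with initial value $Y_i$, and put $y(t)=\Phi_F^t(Y_i)\in\cM_r$. We claim that for each $j$ with $g_j<\infty$ the limits
\[
 D_j=\lim h^{-g_j-1}\big(Z_j-y(c_jh)\big),\qquad E_j=\lim h^{-g_j-1}\big(\cN_j(Z_j)-y(c_jh)\big)
\]
exist. We also claim that $D_j$ depends only on the sketches $1,\ldots,j-1$ of this step, and $E_j$ only on the sketches $1,\ldots,j$.

Assume this for all smaller indices. Since $g_j\le\kappa_j$, Taylor expansion gives
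\[
 h^{-g_j-1}R_j\to\mu_j\cL^{g_j+1}X_*,\qquad\mu_j=\frac1{g_j!}\Big(\sum_{l<j}a_{jl}c_l^{g_j}-\frac{c_j^{g_j+1}}{g_j+1}\Big),
\]
and $\mu_j\ne0$ if $g_j=\kappa_j$. In~\eqref{stage}, the terms with $g_l=\infty$ vanish. The other terms with $a_{jl}\ne0$ have $g_l\ge g_j-1$, and they converge to $a_{jl}\cL(E_l)$ after division by $h^{g_l+2}$. Hence
\begin{equation}\label{Dj}
 D_j=\mu_j\cL^{g_j+1}X_*+\sum_{l\in I_j}a_{jl}\cL(E_l),\qquad I_j=\{l:\ a_{jl}\ne0,\ g_l=g_j-1\}.
\end{equation}
Lemma~\ref{lem:expansion} with $X_h=y(c_jh)$ and $\eta_h=h^{g_j+1}$ now provides $E_j$, which proves the claims. We denote the matrices from the lemma by $H_j$ and $\Xi_j$.

\emph{The errors do not cancel.} We show by induction that
\begin{equation}\label{rankD}
 \rank(D_j)_{22}\ge r-(g_j-1)p\qquad\text{almost surely.}
\end{equation}
If $I_j$ is empty, then $g_j=\kappa_j$. By~\eqref{blocks} and $g_j+1\ge2$, the block $(D_j)_{22}$ is a nonzero multiple of $I$.

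Otherwise, let $l$ be the largest element of $I_j$. By~\eqref{blocks}, \eqref{Dj}, and Lemma~\ref{lem:expansion},
\[
 (D_j)_{22}=G+a_{jl}H_l\Xi_l .
\]
Here $G$ and $H_l$ depend only on the sketches $1,\ldots,l-1$ and on the part $(\Omega',\Omega''P,\Psi)$ of sketch $l$. Conditionally on these data, $\Xi_l$ has a density. Some minor of $G+a_{jl}H_l\Xi$ of size $\rank H_l$ is a nonzero polynomial in $\Xi$, as one sees by taking $\Xi=uI$ with $u\to\infty$. Therefore, almost surely,
\[
 \rank(D_j)_{22}\ge\rank H_l\ge\rank(D_l)_{22}-p .
\]
Since $g_l=g_j-1$, this proves~\eqref{rankD}.

For $j=s+1$, we get $\rank H_{s+1}\ge r-gp\ge1$. Thus $(E_{s+1})_{21}=(D_{s+1})_{21}+H_{s+1}\Xi_{s+1}$ has an entry $\xi$ that is not almost surely constant. By~\eqref{local} and Fatou's lemma, $\xi$ has finite variance.

\emph{Accumulation.} The last $\nu$ steps produce independent copies $E^{(1)},\ldots,E^{(\nu)}$ of $E_{s+1}$, with corresponding entries $\xi_1,\ldots,\xi_\nu$. Near $X_*$ and for small $t$, we have $\Phi_F^t=e^{t\cL}$, which tends to the identity as $t\to0$. Summing the propagated local errors gives
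\[
 h^{-g-1}(Y_N-A(T))=h^{-g-1}\big(\Phi_F^{\nu h}(Y_{N-\nu})-A(T)\big)+E^{(1)}+\cdots+E^{(\nu)}+o(1),
\]
where the remainder tends to zero in probability. The first term on the right is independent of the matrices $E^{(i)}$. It follows that
\[
 \limsup_{N\to\infty}\Pr\big\{\|Y_N-A(T)\|_F\le Ch^{g+1}\big\}\le\sup_{x\in\R}\Pr\big\{|\xi_1+\cdots+\xi_\nu-x|\le C+1\big\}.
\]
The left side does not depend on $\nu$. The right side tends to zero as $\nu\to\infty$, by the central limit theorem. The last assertion of the theorem follows by combining this with Theorem~\ref{thm:upper}.
\end{proof}

\subsection{The randomized low-rank Runge-Kutta 4 method}

The classical RK~4 method has $a_{21}=a_{32}=\frac12$, $a_{43}=1$, and $b=(\frac16,\frac13,\frac13,\frac16)$, so that $g=2$. The corresponding method~\eqref{single} is called Rand RK4 in~\cite{LCK}. Theorem~\ref{thm:lower} rules out order $3$ when $r>2p$. The next result uses a small singular value to rule out every exponent above $2$, however large the oversampling is. A counterexample with a similar purpose is known for the Strang projector-splitting integrator~\cite{ZhangStrang}.

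\begin{theorem}\label{thm:rk4}
Let $r\ge2$, $p\ge1$, and $T=1$. There is a smooth, compactly supported $F$ on $\R^{(r+1)\times(r+1)}$ that satisfies Assumptions 1 to 3 with $\epsilon=0$ and has the following property. For every $h=1/N$, there is an initial value of rank $r$ for which Rand RK4 gives
\[
 \|Y_N-A(1)\|_F\ge h^2/25\qquad\text{almost surely.}
\]
\end{theorem}

\begin{proof}
Let
\[
 K=\diag\Big(\begin{pmatrix}0&0\\1&0\end{pmatrix},\ \tfrac12,\ 0_{r-2}\Big),\qquad X(t)=\begin{pmatrix}1&t\\t&t^2\end{pmatrix}.
\]
We take $F(Y)=\chi(\|Y\|_F^2)(KY+YK^T)$, with $\chi=1$ on a fixed interval large enough for all matrices below. As before, the flow preserves the rank. With $x_0=h^2/30$, the curve
\[
 A(t)=\diag(X(t),e^tx_0,I_{r-2})
\]
is a solution of rank $r$. By~\eqref{exact}, every Nystr\"om approximation equals the truncated SVD.

We show by induction that $Y_i=\diag(X(ih),x_i,I_{r-2})$ with $x_i=(1+h/3)^ix_0$. Put $t=ih\le1-h$ and $J=\diag(0,1)$. The leading $2\times2$ block of $F$ does not depend on the $(2,2)$ entry of its argument. The first stage is $Y_i$, and the next two are
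\begin{align*}
 Z_2&=\diag\big(X(t+\tfrac h2)-\tfrac{h^2}4J,\ (1+\tfrac h2)x_i,\ I_{r-2}\big),\\
 Z_3&=\diag\big(X(t+\tfrac h2)+\tfrac{h^2}4J,\ x_i,\ I_{r-2}\big).
\end{align*}
The formula for $Z_3$ uses that truncating $Z_2$ removes exactly its scalar block. Indeed, both leading blocks above have a determinant of modulus $h^2/4$ and spectral norm at most $9/4$. Their singular values are thus at least $h^2/9$, whereas $(1+h/2)x_i\le\frac32e^{1/3}h^2/30<h^2/9$.

For the same reason, truncating $Z_3$ removes its scalar block. Hence $Z_4=\diag(X(t+h),x_i,I_{r-2})$, which has rank $r$. The four slopes of the scalar block are $x_i,0,0,x_i$, and Simpson's rule integrates the leading block exactly. This gives $Z_5=\diag(X(t+h),(1+h/3)x_i,I_{r-2})\in\cM_r$ and completes the induction. The final error is
\[
 \big(e-(1+h/3)^N\big)x_0\ge(e-e^{1/3})h^2/30\ge h^2/25 .\qedhere
\]
\end{proof}

In this example, $F$ is tangent to $\cM_r$ at all truncated stages. The projected RK~4 method of~\cite{KV} with SVD retraction therefore produces the same iterates, and its second-order bound is sharp as well. These are worst-case statements. They do not preclude the faster convergence observed in~\cite{LCK} for particular problems.

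\section{Conclusions}

We have shown that a randomized low-rank integrator can attain any order up to a constant multiple of the best rank-$r$ approximation error, with no assumption beyond Lipschitz continuity and smoothness of the solution. For the original single-level methods, the largest integer order is the number $g$ in~\eqref{g}, and Rand RK4 has order exactly two.

Several questions remain. We do not know whether the factor $\log N/\log\log N$ in the storage can be removed for arbitrary singular value decay. Our constants grow exponentially with $LT$, so stiff problems require further ideas. Rank adaptivity and the practical performance of the multilevel methods have not been studied here.

\appendix
\section{Appendix: Proof of Lemma~\ref{lem:expansion}}

All limits are in probability. Put $Z_h=X_h+\eta_hD_h$ and $S=D_{22}$, and let $\Pi_h$ be the projector in the definition of $\cN(Z_h)$. Let $G_h$ consist of the first $r$ rows of $X_h$, so that $G_h\to[I,\ 0]$ and $G_h\Omega\to\Omega'$. With probability tending to one, $G_h\Omega$ has full row rank and the rows of $G_h$ span the row space of $X_h$. We work on this event and define
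\[
 P_h=I-(G_h\Omega)^\dagger G_h\Omega\to P,\qquad
 \Theta_h=I-\Omega(G_h\Omega)^\dagger G_h\to\Theta=\begin{pmatrix}0&0\\-\Xi&I\end{pmatrix}.
\]
Then $X_h\Omega P_h=0$ and $X_h\Theta_h=0$. Since $(I-\Pi_h)Z_h\Omega=0$, we obtain
\begin{equation}\label{residual}
 (I-\Pi_h)Z_h=(I-\Pi_h)Z_h\Theta_h=\eta_h(I-\Pi_h)D_h\Theta_h .
\end{equation}

We next identify the limit of the range. Because $Z_h\Omega P_h=\eta_hD_h\Omega P_h$, the matrix
\[
 U_h=\big[\,Z_h\Omega(G_h\Omega)^\dagger,\ D_h\Omega P_h\,\big]
\]
has the same range as $Z_h\Omega$. It converges to
\[
 U=\begin{pmatrix}I&D_{12}\Omega''P\\0&S\Omega''P\end{pmatrix},\qquad\range U=\R^r\times\range(S\Omega''P).
\]
Let $Q$ be an orthonormal basis of $\range U$, and let $\Pi=Q(\Psi^TQ)^\dagger\Psi^T$. We claim that
\begin{equation}\label{limit}
 (I-\Pi_h)D_h\Theta_h\to(I-\Pi)D\Theta .
\end{equation}
The orthogonal projector $P$ has rank $p$, and $\Omega''$ is independent of $(S,P)$. Hence $S\Omega''P$ has rank $\min\{p,\rank S\}$ almost surely. We distinguish two events.

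On the event $\rank S\ge p$, we have $\rank U=r+p\ge\rank U_h$. The ranges of $U_h$ therefore converge to the range of $U$. Almost surely, $\Psi^T$ is injective on the latter. This gives $\Pi_h\to\Pi$ and hence~\eqref{limit}.

On the event $\rank S<p$, we have $\range(S\Omega''P)=\range S$. The last $r$ rows of $D\Theta$ are $S[-\Xi,\ I]$, so $D\Theta=UV$ with $V=U^\dagger D\Theta$. The right side of~\eqref{limit} is then zero. The left side equals $(I-\Pi_h)(D_h\Theta_h-U_hV)$, whose second factor tends to zero. The first factor is bounded in probability. Indeed, if $Q_h$ is an orthonormal basis of $\range(Z_h\Omega)$, then $\|\Pi_h\|_2\le\|(\Psi^TQ_h)^\dagger\|_2\|\Psi\|_2$, and given $Q_h$ the matrix $\Psi^TQ_h$ is standard Gaussian with at most $r+p$ columns. This proves~\eqref{limit}.

Since $I-\Pi$ vanishes on $\R^r\times\{0\}$, we can write
\[
 (I-\Pi)D\Theta=\begin{pmatrix}H'\\H\end{pmatrix}[-\Xi,\ I],\qquad\begin{pmatrix}H'\\H\end{pmatrix}:=(I-\Pi)\begin{pmatrix}0\\S\end{pmatrix}.
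\]
The matrices $H$ and $H'$ are functions of $(D,\Omega',\Omega''P,\Psi)$. The range of $S-H$ lies in $\range(S\Omega''P)$, so $\rank H\ge\rank S-p$. By~\eqref{residual} and~\eqref{limit}, we have $\Pi_hZ_h=X_h+\eta_hD_h'$ with
\[
 D_h'\to D'=\begin{pmatrix}D_{11}+H'\Xi&D_{12}-H'\\D_{21}+H\Xi&S-H\end{pmatrix}.
\]

It remains to truncate. The matrix $X_*$ has a gap after its $r$th singular value, so $\tr{\cdot}_r$ is continuously differentiable near $X_*$. Its derivative at $X_*$ is the tangent space projection, which sets the $(2,2)$ block to zero. Since $\tr{X_h}_r=X_h$, the quotient $\eta_h^{-1}(\tr{X_h+\eta_hD_h'}_r-X_h)$ converges to the matrix $E$ obtained from $D'$ by setting its $(2,2)$ block to zero. This matrix has the stated properties. \qed

\begin{thebibliography}{99}

\bibitem{BDS} M.~Bachmayr, M.~Dolbeault, and P.~Sachsenmaier. Iterative thresholding low-rank time integration. arXiv:2507.15848, 2025.

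\bibitem{BJSV} M.~Bachmayr, T.~Jin, P.~Sachsenmaier, and F.~Vismara. Iterative thresholding low-rank time integration for high-dimensional problems. arXiv:2608.06905, 2026.

\bibitem{BJWY} O.~Ben-Eliezer, R.~Jayaram, D.~P. Woodruff, and E.~Yogev. A framework for adversarially robust streaming algorithms. \emph{J. ACM}, 69(2), 2022.

\bibitem{CMO} A.~J. Christlieb, C.~B. Macdonald, and B.~W. Ong. Parallel high-order integrators. \emph{SIAM J. Sci. Comput.}, 32:818--835, 2010.

\bibitem{DSZ} M.~Dolbeault, P.~Sachsenmaier, and F.~Zoccolan. Accurate rank-controlled step-truncation methods for matrix differential equations. arXiv:2611.29710, 2026.

\bibitem{EHJK} W.~E, M.~Hutzenthaler, A.~Jentzen, and T.~Kruse. Multilevel Picard iterations for solving smooth semilinear parabolic heat equations. \emph{Partial Differ. Equ. Appl.}, 2, 2021.

\bibitem{HMT} N.~Halko, P.~G. Martinsson, and J.~A. Tropp. Finding structure with randomness: probabilistic algorithms for constructing approximate matrix decompositions. \emph{SIAM Rev.}, 53:217--288, 2011.

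\bibitem{HKS} C.~D. Hauck, J.~Kusch, and S.~Schotth\"ofer. High-order robust basis-update \& Galerkin integrators for dynamical low-rank approximation. arXiv:2608.27749, 2026.

\bibitem{KLW} E.~Kieri, C.~Lubich, and H.~Walach. Discretized dynamical low-rank approximation in the presence of small singular values. \emph{SIAM J. Numer. Anal.}, 54:1020--1038, 2016.

\bibitem{KV} E.~Kieri and B.~Vandereycken. Projection methods for dynamical low-rank approximation of high-dimensional problems. \emph{Comput. Methods Appl. Math.}, 19:73--92, 2019.

\bibitem{KL} O.~Koch and C.~Lubich. Dynamical low-rank approximation. \emph{SIAM J. Matrix Anal. Appl.}, 29:434--454, 2007.

\bibitem{KressnerLam} D.~Kressner and H.~Y. Lam. Randomized low-rank approximation of parameter-dependent matrices. \emph{Numer. Linear Algebra Appl.}, 31, 2024.

\bibitem{LCK} H.~Y. Lam, G.~Ceruti, and D.~Kressner. Randomized low-rank Runge-Kutta methods. arXiv:2409.06384, 2024.

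\bibitem{Nak} Y.~Nakatsukasa. Fast and stable randomized low-rank matrix approximation. arXiv:2009.11392, 2020.

\bibitem{NR} F.~Nobile and S.~Riffaud. High-order BUG dynamical low-rank integrators based on explicit Runge--Kutta methods. \emph{J. Sci. Comput.}, 107:102, 2026.

\bibitem{TYUC} J.~A. Tropp, A.~Yurtsever, M.~Udell, and V.~Cevher. Practical sketching algorithms for low-rank matrix approximation. \emph{SIAM J. Matrix Anal. Appl.}, 38:1454--1485, 2017.

\bibitem{ZhangStrang} S.~Zhang. A counterexample to robust second-order convergence of the Strang projector-splitting integrator. arXiv:2608.12893, 2026.

\bibitem{ZhangBUG} S.~Zhang. Robust high-order BUG integrators without basis augmentation. arXiv:2611.15175, 2026.

\bibitem{ZH} S.~Zhang and J.~Hu. Robust high-order projector-splitting integrators. arXiv:2608.17157, 2026.

\end{thebibliography}

\end{document}
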